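\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cT{{\mathcal T}}
\newcommand\inv{^{-1}}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gcd}{Gcd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[Homology of groups of asymptotic dimension one]
{A note on the homology of groups of asymptotic dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F69; 20J05, 20F65, 51F30}

\begin{document}

\begin{abstract}
Every countable group is the quotient of a group of asymptotic dimension
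at most one by a rationally acyclic normal subgroup.
There is a two-generator group of asymptotic dimension one whose rational
homological dimension is infinite, which disproves a conjecture of Engel and
Marcinkowski. We also give a finitely presented counterexample to that
conjecture, and a finitely generated group of finite asymptotic dimension
which does not satisfy the Burghelea conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

We show that the asymptotic dimension of a group puts no restriction on its
rational homology: everything which can happen already happens in dimension
one. We begin with the definitions.

A covering of a metric space has {\it $r$-multiplicity} at most $n$ if no
closed $r$-ball meets more than $n$ of its sets. Following Gromov \cite{Gr},
we write $\asdim X\le n$ if, for each $r$, the space $X$ has a covering of
$r$-multiplicity at most $n+1$ by uniformly bounded sets. Equivalently, for
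each $r$ it is covered by $n+1$ families of uniformly bounded sets such that
distinct sets of one family are more than $r$ apart, see \cite{BD08}.
A finitely generated group is given a word metric. The asymptotic dimension of
a countable group is the supremum of those of its finitely generated subgroups,
and it is subadditive in extensions, \cite{DS}.

The {\it rational homological dimension} $\hd_\Q G$ is the supremum of the $n$
such that $H_n(G;M)\ne0$ for some $\Q G$-module $M$. It is a lower bound for the
dimension of any contractible complex on which $G$ acts with finite
stabilizers. A group $K$ is {\it rationally acyclic} if $H_n(K;\Q)=0$ for
all $n>0$.

Under finiteness hypotheses, asymptotic dimension controls homology.
Fujiwara and Whyte \cite{FW} prove that a geodesic space of asymptotic dimension
one is a quasi-tree as soon as its first homology is generated by loops of
bounded length. In particular, finitely presented groups of asymptotic
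dimension one are virtually free (see also \cite{JS}, \cite{Ge}).
Dranishnikov \cite{D} proves that $\cd G\le \asdim G$ for finitely presented
groups of type $FP$. Osin's example in \cite{FW}, the wreath product of a
non-trivial finite group with $\Z$, has asymptotic dimension one and is not
virtually free, but it still has $\hd_\Q=1$. Engel and Marcinkowski
\cite[Conjecture A]{EM} conjecture that
$$\asdim G<\infty \quad\Longrightarrow\quad \hd_\Q G<\infty$$
for all groups. They verify this for many classes of groups, and record the
sharper form $\hd_\Q G\le\asdim G$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Pi$ be a countable group. There are a countable group $G$ with
$\asdim G\le 1$ and an epimorphism $G\to\Pi$ whose kernel is rationally acyclic.
\end{theorem}

Thus the theorem of Kan and Thurston \cite{KT} holds rationally in asymptotic
dimension one:

\begin{corollary}\label{kt}
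Let $Z$ be a connected, countable CW complex. There are a countable group $G$
with $\asdim G\le1$ and a map $BG\to Z$ which induces an isomorphism on homology
with coefficients in any local system of $\Q$-vector spaces on $Z$.
\end{corollary}

If only finitely many classes are to be realized, no new generators are needed.

\begin{theorem}\label{fg}
Let $H$ be a group generated by $k<\infty$ elements, and let
$y_1,\dots,y_m\in H_*(H;\Q)$. There are a $k$-generator group $G$ with
$\asdim G\le1$ and an epimorphism $G\to H$ such that every $y_j$ is in the image
of $H_*(G;\Q)$. If $H$ has solvable word problem then $G$ can be chosen
recursively presented.
\end{theorem}

Already the fundamental class of $H=\Z^2$ disproves the conjecture.

\begin{corollary}\label{inf}
There is a two-generator, recursively presented group $G$ with $\asdim G=1$ and
$\hd_\Q G=\infty$. Its Gorenstein cohomological dimension $\Gcd_\Z G$ is at most two.
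\end{corollary}

\noindent
{\bf Remark}: St John-Green \cite[Question 5.4.1]{SJG} asks whether there is a
group with $\Gcd_\Z G<\infty$ and $\cd_\Q G=\infty$. Since $\hd_\Q\le\cd_\Q$,
the answer is yes.

\medskip

By \cite{FW} the group in Corollary \ref{inf} is not finitely presented.
At the price of a larger asymptotic dimension this can be repaired.

\begin{corollary}\label{fp}
There is a finitely presented group of finite asymptotic dimension and infinite
rational homological dimension.
\end{corollary}

The motivation in \cite{EM} is the periodic cyclic homology of group rings.
In their terminology a group {\it satisfies the Burghelea conjecture} if, for
each element $c$ of infinite order with centralizer $C(c)$, the inverse limits
$\varprojlim_n H_{*+2n}(C(c)/\langle c\rangle;\C)$ under the Gysin maps vanish.
They conjecture that this holds for all groups of finite asymptotic dimension.

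\begin{corollary}\label{bur}
The Burghelea conjecture fails for a countable group of asymptotic dimension at
most two, and for a finitely generated group of asymptotic dimension at most four.
\end{corollary}

Our construction depends on torsion. It therefore says nothing about the
question in \cite{FW} on torsion free groups, or about Burghelea's original
conjecture, which concerns groups with a finite classifying space.
Sauer \cite{Sa} shows that $\cd_\Q$ is a quasi-isometry invariant among the groups
for which it is finite (see also \cite{Li}, \cite{Mar}). We do not settle whether
that proviso can be dropped, which comes down to the following.

\begin{question}
Can a finitely generated group with $\hd_\Q=\infty$ be quasi-isometric to one
with $\hd_\Q<\infty$?
\end{question}

\section{Proofs}

A {\it marked group} is a quotient of the free group $F=F(S)$ on a finite set
$S$. Epimorphisms between groups marked by the same set are assumed to respect
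the marking. We identify a right $F$-set with its Schreier graph, and so a marked
group with its Cayley graph. Equivariant maps are then coverings, and
$\langle S\mid\mathcal R\rangle$ acts on such a graph exactly when every path
labelled by a word of $\mathcal R$ is closed. Sets of vertices are regarded as
induced subgraphs, and $N_r$ denotes the closed $r$-neighborhood.

Let $Y\to X$ be a covering. A {\it sheet} over $T\subset X$ is a component of the
preimage of $T$. An epimorphism $P\to Q$ of marked groups is {\it $R$-finite} if the
sheets over the $R$-balls of $Q$ are finite. These sheets are all translates of
one another. If an $R$-finite $P\to Q$ factors as $P\to P'\to Q$, then
$P'\to Q$ is $R$-finite.

A {\it tiling} is a partition into uniformly bounded sets, its {\it mesh} is the
largest of their diameters, and an {\it $r$-tiling} is a tiling of $r$-multiplicity
at most two. Given a covering $Y\to X$ and a partition of $X$, we obtain a
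partition of $Y$, the {\it $r$-lift}, by intersecting the preimage of each set $u$
with the sheets over $N_r(u)$. Two vertices over $u$ at distance at most $2r$ lie
in the same set of the $r$-lift. Hence lifting does not increase the
$r$-multiplicity, and:
\begin{equation}\label{lift}
\parbox{0.82\textwidth}{If $Q$ has an $r$-tiling of mesh $D$ and $P\to Q$ is
$(D+r)$-finite, then $P$ has an $r$-tiling.}
\end{equation}

The theorems rest on two facts. One is a transfer argument, which says
that $R$-finite maps are nearly isomorphisms on rational homology.

\begin{lemma}\label{transfer}
Let $P\to H$ be an epimorphism of marked groups and $M$ a $\Q H$-module.
Let $y\in H_*(H;M)$, and let $z\in H_*(P;M)$ have trivial image in $H_*(H;M)$.
There is $R$ such that, for every factorization $P\to P'\to H$ with $P'\to H$
$R$-finite, $y$ is in the image of $H_*(P';M)$ and $z$ has trivial image in
$H_*(P';M)$.
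\end{lemma}

\begin{proof}
For a set $\Sigma$ let $C(\Sigma)$ be the acyclic complex of $\Q$-vector spaces
spanned in degree $n$ by $\Sigma^{n+1}$. For a marked group let $C^d\subset C$ be
spanned by the tuples of diameter at most $d$. These are complexes of free
modules over the group. Write $p:C^d(P)\to C^d(H)$ for the natural map.
Choose $d$ so that $y$ is represented in $C^d(H)\otimes_HM$, and $z$ is
represented by a cycle in $C^d(P)\otimes_PM$ whose image bounds in
$C^d(H)\otimes_HM$. Put $R=2d$.

Let $K$ be the kernel of $P'\to H$, and let $E=C(P')_K$ be the coinvariants, so
that $E\otimes_HM$ computes $H_*(P';M)$. For a tuple $\sigma$ of $C^d(H)$ let
$B(\sigma)$ be the union of the $d$-balls about its entries. It is connected and
lies in an $R$-ball. Let $E(\sigma)\subset E$ be spanned by the tuples which lie
in a single sheet over $B(\sigma)$. The group $K$ permutes these sheets
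transitively, and the stabilizer of a sheet $\Sigma$ is finite because $\Sigma$
is. So $E(\sigma)$ is the complex of coinvariants of $C(\Sigma)$ under a finite
group, and is acyclic. By the acyclic carrier theorem there is an augmentation
preserving, $H$-equivariant chain map $\phi:C^d(H)\to E$ with
$\phi(\sigma)\in E(\sigma)$.

The composition of $\phi$ with $E\to C(H)$ is equivariantly homotopic to the
inclusion, since $C(H)$ is acyclic. This gives the assertion about $y$.
The map $\phi p$ and the natural map $C^d(P)\to E$ are both carried by
$\sigma\mapsto E(p\sigma)$, so they are $P$-equivariantly homotopic.
This gives the assertion about $z$.
\end{proof}

The other is a way of producing tilings. Let $P$ be given by a finite
presentation on $S$. We call an epimorphism $P\to Q$ {\it admissible} if $Q$
has a tiling such that each loop in $Q$ labelled by a relator of $P$ meets at most
two tiles. For instance $F\to Q$ is always admissible, with single points as tiles.

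\begin{proposition}\label{step}
Let $P\to Q$ be admissible and let $R,r_0\ge0$. There is a factorization
$$P\to P'\to Q'\to Q$$
by epimorphisms of marked groups, with $P'$ finitely presented, such that $P'\to Q$
is $R$-finite, $P'\to Q'$ is admissible, and $Q'$ has an $r_0$-tiling.
\end{proposition}

We need two lemmas. The first reduces the proposition to the case
$\asdim Q<\infty$. It uses the embedding of Coxeter groups into products of trees
due to Dranishnikov and Januszkiewicz \cite{DJ}.

\begin{lemma}\label{coxeter}
Let $P\to Q$ be admissible and $R\ge0$. There is a factorization
$P\to Q^\sharp\to Q$ such that $P\to Q^\sharp$ is admissible, $Q^\sharp\to Q$ is
$R$-finite, and $\asdim Q^\sharp<\infty$.
\end{lemma}

\begin{proof}
Let $\tau$ be the given tiling, $D$ its mesh, and $\tau(q)$ the tile containing
$q$. We may assume $R\ge D+\ell$, where $\ell$ bounds the lengths of the relators.
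A {\it door} is the set of all edges between two given distinct, adjacent tiles.
Let $\cA$ be the collection of all $Q$-translates of doors. Its members are uniformly
bounded, and every relator loop crosses each of them an even number of times.

Let $W$ be the right-angled Coxeter group generated by $\cA$ in which two
generators commute when they are within distance $2R$ in $Q$. Label each edge of
$Q$ by the product of the members of $\cA$ which contain it, and each path by the
product of the labels of its edges. Sending $g\in F$ to the label and the endpoint
of the path from $1$ which spells $g$ defines a homomorphism
$F\to W\rtimes Q$. Let $Q^\sharp$ be its image.

The generators which meet a given $R$-ball commute and so generate a finite group.
It follows that $Q^\sharp\to Q$ is $R$-finite, and that relator loops have
trivial label, so that $P$ maps onto $Q^\sharp$. The $\ell$-lift of $\tau$ shows that
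$P\to Q^\sharp$ is admissible.

Give $W$ the word metric of $\cA$. The commutation graph has bounded degree, so
it can be properly colored with a finite number $m$ of colors. Walls of one color
in the Davis complex are disjoint and are therefore dual to a tree. The distance
in $W$ is the sum of the distances in these $m$ trees, so $\asdim W\le m$.

The first coordinate $Q^\sharp\to W$ is $\mu$-Lipschitz for some $\mu$.
Given $r$, cover $W$ by $m+1$ families of sets of diameter at most some $L$, with
distinct sets of a family more than $\mu r$ apart. Divide the preimage of each set
into its $r$-components, that is, the classes of the equivalence relation
generated by $d\le r$. This covers $Q^\sharp$ by $m+1$ families in which distinct sets
are more than $r$ apart. It remains to bound the cardinality of an $r$-component.

Let $(w,q)$ and $(w',q')$ lie in the same one. Then $w\inv w'$ has length at
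most $L$ and is the label of a path from $q$ to $q'$. By abelianizing $W$ we see
that this path crosses at most $L$ doors of $\tau$ an odd number of times. In the
graph whose vertices are the tiles and whose edges are the doors, these doors
form a mod $2$ chain with boundary $\tau(q)+\tau(q')$. Hence
$d(q,q')\le L'=(L+1)(D+1)$. This holds throughout the $r$-component, so the two
points are joined by a path lying over $N_{L'+r}(q)$. Therefore $w\inv w'$ lies
in the subgroup generated by the boundedly many members of $\cA$ which meet this
ball. That subgroup is a retract of $W$, so $w\inv w'$ is a product of at most $L$
of these generators. This leaves boundedly many possibilities for $(w',q')$.
\end{proof}

The second lemma gives a family of bounded sets, each of which can be thickened
and then cut up, in a one-dimensional way, into parts of other members. In $\Z^2$ one may
think of long thin rectangles: a thickened horizontal one is sliced into vertical
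ones, and conversely. The proof removes one family of a cover at a time, as in
\cite{GTY}. The statement was suggested by the examples of Balitskiy and
Berdnikov \cite{BB} on local and global Urysohn width.

\begin{lemma}\label{family}
Let $Q$ be a marked group with $\asdim Q<\infty$, and let $t\ge1$. There is a
$Q$-invariant family $\cC$ of uniformly bounded, non-empty subsets of $Q$, which
covers $Q$, with the following property. For each $C\in\cC$ the set $N_t(C)$ has a
partition into pieces $V$ such that every $t$-ball of $Q$ meets at most two pieces, and every
$N_t(V)$ is contained in a member of $\cC$.
\end{lemma}

\begin{proof}
Let $k=\asdim Q$. Write $Q=X_0\cup\dots\cup X_k$, where each $X_j$ is a union of
blocks of diameter at most $\Delta$ which are more than $(4k+4)t$ apart. Put
$d_j=\Delta+(4k+4)t+4jt$. For $0\le j\le k$, say that a non-empty set is
{\it of level $j$} if it has diameter at most $d_j$ and lies in
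$N_{2jt}(X_j\cup\dots\cup X_k)$. Let $\cC$ consist of all translates of sets of
any level.

Let $C$ be of level $j$. As pieces take the non-empty sets among
$N_t(C)\cap N_{(2j+1)t}(U)$, for $U$ a block of $X_j$, and
$$V_*=N_t(C)\setminus N_{(2j+1)t}(X_j).$$
Pieces of the first kind are more than $2t$ apart, so a $t$-ball meets at most one
of them. Their $t$-neighborhoods have diameter at most $d_0$, and so are of
level $0$. If $V_*$ is not empty then $j<k$ and $N_t(V_*)$ is of level $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Apply Lemma \ref{coxeter}. Each sheet of $Q^\sharp$ over an $R$-ball of $Q$ lies
in a ball of some fixed radius $R^\sharp$, so $P'\to Q$ is $R$-finite whenever
$P'\to Q^\sharp$ is $R^\sharp$-finite. We may therefore assume that
$\asdim Q<\infty$. Let $\tau$ be a tiling of $Q$, of mesh $D$, which shows that
$P\to Q$ is admissible. In Steps 1--5 the word ``tile'' refers to $\tau$.

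We will build a covering $X\to Q$ as a tree of finite pieces, and $Q'$ will be
its monodromy group.

\medskip
\noindent
{\it Step 1: the coverings $Y_T$.}
This is a version of the canonical completion of Haglund and Wise \cite{HW}.
For a finite set $T\subset Q$ let $\tau_T$ be the set of tiles which meet $T$.
The covering $Y_T\to Q$ has vertex set $Q\times\tau_T$. An edge of $Q$ which joins
two different tiles $u,u'\in\tau_T$ acts on the second coordinate by the
transposition $(u\ u')$. All other edges act trivially on it. We note three
properties.
\begin{itemize}
\item[(a)] $P$ acts on $Y_T$. Indeed, along a relator loop at most one
transposition occurs, and it occurs an even number of times.
\item[(b)] The {\it diagonal} $q\mapsto(q,\tau(q))$ is a lift of the graph $T$.
\item[(c)] The second coordinate $u$ is changed only by edges with an endpoint in $u$.
\end{itemize}

\medskip
\noindent
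{\it Step 2: the group $P'$.}
Let $B$ be the $R$-ball about $1$ in $Q$, and let $J<F$ be the finitely generated
group of labels of loops at $1$ in $B$. The intersection $J_0$ of all subgroups of
index at most $|B|$ in $J$ has finite index, and so is finitely generated.
Obtain $P'$ from $P$ by adding generators of $J_0$ as relators. Then $P'$ maps
onto $Q$, and a sheet over $B$ has at most $|B|\,[J:J_0]$ vertices. So $P'\to Q$ is
$R$-finite.

Since $qB$ meets at most $|B|$ tiles, (c) shows that the $J$-orbit of any vertex
$(q,u)$ of $Y_T$ has at most $|B|$ points. Thus $J_0$ acts trivially, and
$P'$ acts on $Y_T$ {\it for every} $T$.

Choose an integer $r\ge r_0$ which bounds the lengths of the relators of $P'$, and put
$$\rho=2r+1,\qquad t=4\rho+2D.$$
Take $\cC$ from Lemma \ref{family}. Each member of $\cC$ is within distance $t$
of boundedly many others. So, for $N$ larger than that bound, we can color $\cC$ by
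$\Z/N$ in such a way that distinct members of the same color are more than $t$ apart.

\medskip
\noindent
{\it Step 3: the covering $X$.}
We define a rooted tree recursively. Each node $\omega$ carries a member
$C_\omega\in\cC$, and we put $T_\omega=N_{3\rho+D}(C_\omega)$. At the root
$C_\omega$ is arbitrary. A node $\omega$ has one child $\omega v$ for each tile
$v\in\tau_{T_\omega}$. If this child has depth $n$, we choose $C_{\omega v}$ by the
following rule.
\begin{equation}\label{rule}
\parbox{0.82\textwidth}{$C_{\omega v}$ is a member of $\cC$ which meets $N_\rho(v)$.
If a member of color $n \bmod N$ meets $N_\rho(v)$, then $C_{\omega v}$ is that member.}
\end{equation}
There is at most one such member, as $N_\rho(v)$ has diameter at most
$2\rho+D\le t$. Note that $N_{2\rho}(v)\subset T_{\omega v}$.

For each node consider the finite subgraph
$$\Omega_\omega=\{(q,u)\in Y_{T_\omega} : d(q,u)\le\rho\}.$$
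An edge which changes the second coordinate has $d(q,u)\le1$ at both ends.
Hence the edges of $Y_{T_\omega}$ which leave $\Omega_\omega$ are exactly those from
$(q,v)$ to $(q',v)$, where $v\in\tau_{T_\omega}$ and $qq'$ is an edge of $Q$ with
\begin{equation}\label{exit}
d(q,v)=\rho,\qquad d(q',v)=\rho+1.
\end{equation}
At the root put $X_\omega=\Omega_\omega$. At a child put
$$X_{\omega v}=\Omega_{\omega v}\setminus\{(q,\tau(q)) : q\in N_\rho(v)\}.$$
By (b), the edges between the deleted set and $X_{\omega v}$ are exactly those from
$(q,\tau(q))$ to $(q',\tau(q'))$, with $qq'$ as in \eqref{exit}. No edge leaving
$\Omega_{\omega v}$ starts at a deleted vertex, since $\rho\ge1$.

Let $X$ be the disjoint union of the $X_\omega$ together with the following
{\it junction edges}: for each child $\omega v$ and each edge $qq'$ as in
\eqref{exit}, a copy of that edge from $(q,v)\in X_\omega$ to
$(q',\tau(q'))\in X_{\omega v}$. These replace each missing end of an edge exactly
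once. So the first coordinate is a covering $p:X\to Q$.

For a child $\omega v$ consider the annulus $\{q: 1\le d(q,v)\le2\rho\}$ in $Q$.
Map it to $X$ by
$$q\mapsto
\begin{cases}
(q,v)\in X_\omega & \text{if } d(q,v)\le\rho,\\
(q,\tau(q))\in X_{\omega v} & \text{if } d(q,v)>\rho.
\end{cases}$$
By (b) and (c) this is a lift of the annulus. Call its image a {\it collar}.
If an $r$-ball of $X$ contains a junction edge, then all its vertices are within
$2r=\rho-1$ of the end $(q,v)$ of that edge. Therefore:
\begin{equation}\label{balls}
\text{every $r$-ball of $X$ lies in some $X_\omega$ or in some collar.}
\end{equation}
A path labelled by a relator of $P'$ lies in an $r$-ball. In the first case it is
closed by Step 2, and in the second case it is closed because its image in $Q$ is.
So $P'$ acts on $X$.

\medskip
\noindent
{\it Step 4: the sheets of $X$ over members of $\cC$ have bounded cardinality.}
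Let $\Sigma$ be a sheet over $C\in\cC$. The nodes $\omega$ for which $X_\omega$
meets $\Sigma$ form a subtree. Suppose that it contains a node $\omega$ and a child
$\omega v$ whose depth is, modulo $N$, the color of $C$. Then $\Sigma$ contains a
junction edge between them. So $C$ meets $N_\rho(v)$, and $C_{\omega v}=C$ by
\eqref{rule}.

A path in $\Sigma$ which passes from $X_\omega$ to $X_{\omega v}$ arrives on the
diagonal. As $C\subset T_{\omega v}$, it stays on the diagonal until it returns to
$X_\omega$, by (b). So the subtree contains no child of $\omega v$. It follows that the
subtree has height at most $N$. The number of children of a node and the
cardinality of $X_\omega$ are uniformly bounded, so $|\Sigma|\le M$ for some
constant $M$.

\medskip
\noindent
{\it Step 5: a partition of $X$.}
Choose a point $b(u)$ in each tile $u$. Define $f:X\to Q$ by $f(q,u)=b(u)$, with
one exception: if $(q,u)\in X_{\omega v}$ and $u$ meets $N_{2\rho}(v)$, put
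$f(q,u)=b(v)$. Then
\begin{equation}\label{close}
f(X_\omega)\subset N_t(C_\omega),\qquad d(f(x),p(x))\le3\rho+2D\le t-r .
\end{equation}
Partition $X$ into the non-empty sets $U=X_\omega\cap f\inv(V)$, where $V$ is a
piece of $N_t(C_\omega)$ as in Lemma \ref{family}.

This partition has $r$-multiplicity at most two. Indeed, if the $r$-ball about $x$
lies in $X_\omega$, then $f$ maps it into the $t$-ball about $p(x)$, which meets at most
two pieces. Otherwise it lies in a collar, by \eqref{balls}. The part of that collar
in $X_\omega$ has constant second coordinate, so $f$ is constant on it, and $f=b(v)$
on the part in $X_{\omega v}$.

Also, \eqref{close} gives $p(N_r(U))\subset N_t(V)$. So each $N_r(U)$ lies over a
member of $\cC$.

\medskip
\noindent
{\it Step 6: the group $Q'$.}
Let $Q'$ be the image of $F$ in the permutation group of $X$. By Step 3 we have
$P'\to Q'\to Q$, and the second map factors through the covering
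$Q'\to X$, $g\mapsto x_0g$, where $p(x_0)=1$.

Let $q\in C\in\cC$, and let $I<F$ be the finitely generated group of labels of loops
at $q$ in $C$. The $I$-orbit of any $x\in X$ lies in a sheet over
$p(x)q\inv C$, which again belongs to $\cC$. By Step 4 all these orbits have at most $M$
points. Since $I$ has finitely many subgroups of index at most $M$, its image in
$Q'$ is finite. There are finitely many pairs $(C,q)$ up to translation, so the
sheets of $Q'$ over members of $\cC$ have bounded cardinality.

Take the $r$-lift to $Q'$ of the partition of Step 5. Its $r$-multiplicity is at most
two, and each of its sets lies in one of these sheets. So it is an $r$-tiling.
As $r$ bounds the lengths of the relators of $P'$, the map $P'\to Q'$ is admissible.
\end{proof}

\noindent
The two theorems now follow by iterating Proposition \ref{step}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi_0,\pi_1,\dots$ list the elements of $\Pi$. We construct finite sets
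$S_0\subset S_1\subset\cdots$, admissible epimorphisms $P_i\to Q_i$ of groups
marked by $S_i$, and homomorphisms $Q_i\to\Pi$, such that $Q_i$ has an $i$-tiling.
We start with $S_0=\emptyset$.

Suppose stage $i$ is complete. Let $D_i$ be the mesh of the $i$-tiling, and suppose
that we are given a class $z_i\in H_n(P_i;\Q\Pi)$ for some $n>0$. Every group embeds in an
acyclic group (\cite{KT}, \cite{BDH}). Embed $Q_i$ in an acyclic group $A$, and so
diagonally in $A\times\Pi$. We have
$$H_n(A\times\Pi;\Q\Pi)=H_n(A;\Q)=0.$$
Hence the image of $z_i$ vanishes in the homology of some finitely generated
subgroup $H_i<A\times\Pi$ containing $Q_i$. We may assume that
$(1,\pi_i)\in H_i$. Extend the marking of $Q_i$ to a marking of $H_i$ by a finite set
$S_{i+1}\supset S_i$, and let $P_i^+=P_i*F(S_{i+1}\setminus S_i)$.

The epimorphism $P_i^+\to H_i$ is admissible. Indeed, a relator loop stays in one
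left coset of $Q_i$, and we can tile each coset by a translate of a tiling which
shows that $P_i\to Q_i$ is admissible. Proposition \ref{step}, with $r_0=i+1$, gives
$$P_i^+\to P_{i+1}\to Q_{i+1}\to H_i .$$
Here we take $R\ge D_i+i$, and so large that $z_i$ vanishes in
$H_n(P_{i+1};\Q\Pi)$, which is possible by Lemma \ref{transfer}. We map $Q_{i+1}$ to
$\Pi$ through $H_i$. This completes stage $i+1$.

Let $G$ be the direct limit of the $P_i$. The maps $P_i\to\Pi$ are compatible and
define an epimorphism $G\to\Pi$, with kernel $K$ say. All the groups
$H_n(P_j;\Q\Pi)$ are countable. By a diagonal enumeration we can therefore
choose the $z_i$ so that each class of positive degree, of each $P_j$, maps to
$z_i$ for some $i\ge j$. By Shapiro's lemma, for $n>0$,
$$H_n(K;\Q)=H_n(G;\Q\Pi)=\varinjlim H_n(P_i;\Q\Pi)=0 .$$

It remains to bound the dimension. Let $G_i<G$ be generated by $S_i$.
A word in $S_i$ which is trivial in $G$ is trivial in some $P_j$ with $j\ge i$,
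hence in $Q_j$. If $j>i$ it is then trivial in $H_{j-1}$, hence in $Q_{j-1}$, and so on
down to $Q_i$. So there are epimorphisms $P_i\to G_i\to Q_i$. In particular
$G_{i+1}$ lies between $P_{i+1}$ and $H_i$, and so $G_{i+1}\to H_i$ is
$(D_i+i)$-finite. The same is then true of its restriction $G_i\to Q_i$, and $G_i$ has an
$i$-tiling by \eqref{lift}.

For $j\le i$, intersect the tiles with $G_j$. The resulting sets are uniformly
bounded in the word metric of $S_j$, because balls in $G_i$ are finite. Thus $G_j$
has an $i$-tiling for every $i\ge j$, and $\asdim G_j\le1$. Each finitely generated
subgroup of $G$ lies in some $G_j$, so $\asdim G\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
Mark $H$ by a set $S$ with $k$ elements, and start from the admissible map
$P_0=F\to Q_0=H$. Apply Proposition \ref{step} repeatedly to get
$$P_i\to P_{i+1}\to Q_{i+1}\to Q_i,$$
where $Q_i$ has an $i$-tiling, of mesh $D_i$, and $P_{i+1}\to Q_i$ is $R_i$-finite
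with $R_i\ge D_i+i$. Let $G$ be the direct limit of the $P_i$. For each $i$ we have
$P_{i+1}\to G\to Q_i$, so $G\to Q_i$ is $R_i$-finite. By \eqref{lift},
$\asdim G\le1$. If $R_0$ is large enough, every $y_j$ lifts to $G$ by
Lemma \ref{transfer}.

For the last assertion we must compute the presentations of the $P_i$. Call an
admissible $P\to Q$ {\it effective} if we are given a solution of the word problem
in $Q$, a number $D$, and the following. For some non-empty, $Q$-invariant set $\cT$
of tilings of mesh at most $D$, each of which shows admissibility, we have an
algorithm which lists, given $n$, the restrictions of the members of $\cT$ to the
$n$-ball about $1$. If $H$ has solvable word problem then $F\to H$ is effective.
We modify the proof of Proposition \ref{step} in two places, so that it computes an
effective $P'\to Q'$ from an effective $P\to Q$.

First, in Lemma \ref{coxeter} let $\cA$ consist of the doors of all members of
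$\cT$. The proof is unchanged. The members of $\cA$ containing a given edge can be
listed, so $W\rtimes Q$ and $Q^\sharp$ have solvable word problem. We can then list the
finite sheets over balls. So we can compute $R^\sharp$, and the $\ell$-lifts of
the members of $\cT$ make $P\to Q^\sharp$ effective. Step 2 is now an algorithm.
The family $\cC$ is described by finitely many finite sets, and its required
properties are decidable, so it can be found by search.

Second, replace $X$ by the disjoint union of the partitioned graphs given by
{\it all} possible choices in Steps 1--5. The choices are those of $\tau\in\cT$, the
coloring by $\Z/N$, the $C_\omega$, the pieces and the points $b(u)$, and we also
allow the root to be assigned any depth modulo $N$. The constant $M$ is uniform, so
Step 6 is unchanged. An $n$-ball of $X$ meets a subtree of height at most $2n$.
By making the parent of its top node (if there is one) the root, we see that the
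same labelled, partitioned ball occurs within $2n+1$ generations of a root. That
part of the construction depends on finitely many choices, and on the restrictions
of $\tau$ and of the coloring to a neighborhood of computable radius of the set
carried by the root. By the choice of $N$, every permissible partial coloring
extends. Hence the labelled, partitioned $n$-balls of $X$ can be listed.

A word of length $n$ is trivial in $Q'$ exactly when it labels a loop at the center
of each of these balls. So $Q'$ has solvable word problem, and we can compute a bound
$D'$ for the cardinality of its sheets over members of $\cC$. Let $\cT'$ consist of the
$r$-lifts under all the coverings $g\mapsto xg$ with $x\in X$. This is an invariant set
of $r$-tilings of mesh at most $D'$. The restriction of such a tiling to the $n$-ball
is determined by the $(n+D'+r)$-ball about $x$. So $P'\to Q'$ is effective.
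\end{proof}

For Corollary \ref{inf} we need the homological consequence which asymptotic
dimension one does have. Let $\cB$ be the module of functions $G\to\Z$ with finite
image, where $(g\varphi)(x)=\varphi(xg)$. The next lemma is essentially known
(cf.\ \cite{BW}, \cite{BDGW}), and we include a proof.

\begin{lemma}\label{vanish}
Let $G$ be finitely generated with $\asdim G\le1$. Then $H_n(G;\cB\otimes M)=0$ for
every $\Z G$-module $M$ and every $n\ge2$.
\end{lemma}

\begin{proof}
Regard $\cB\otimes M$ as the module of functions $G\to M$ with finite image. The map
$\sigma\otimes\varphi\mapsto\sum_{x\in G}(x\varphi(x))\cdot x\sigma$ identifies the
standard complex for $H_*(G;\cB\otimes M)$ with the complex of infinite chains
$\sum c(\sigma)\sigma$ of the following kind: the tuples $\sigma=(g_0,\dots,g_n)$ have
bounded diameter, and the elements $g_0\inv c(\sigma)\in M$ take finitely many values.
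Any operator which replaces each tuple by a signed sum of boundedly many tuples, at
bounded distance from it, acts on this complex.

Let $c$ be an $n$-cycle whose tuples have diameter at most $r$. Take an $r$-tiling,
and let $f:G\to G$ collapse each tile to one of its points. Order $G$ totally. Let
$\theta$ be the chain map which kills tuples with a repeated entry, and sorts the
others with the sign of the permutation. The usual chain homotopies from $f_*$ and
$\theta$ to the identity are operators of the above kind. So $c$ is homologous to
$\theta f_*c$. This is zero, since each tuple of $f_*c$ has at most two distinct entries.
\end{proof}

\noindent
{\bf Remark}: An invariant mean splits $\mathbb R\to\cB\otimes\mathbb R$. So a finitely
generated group of asymptotic dimension one with non-trivial rational homology in
some degree $n\ge2$ cannot be amenable.

\vspace{3mm}
\noindent
{\it Proof of Cor \ref{kt}}.
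By \cite{KT} there is a map $B\Pi\to Z$ which is an isomorphism on homology with all
local coefficients. Maunder's construction \cite{Mau} gives a countable $\Pi$ when $Z$
is countable. Apply Theorem \ref{main}. By the Hochschild--Serre spectral sequence,
$G\to\Pi$ is an isomorphism on homology with coefficients in any $\Q\Pi$-module.
\qed

\vspace{3mm}
\noindent
{\it Proof of Cor \ref{inf}}.
Apply Theorem \ref{fg} to the fundamental class of $\Z^2$. The group $G$ is
infinite, so $\asdim G=1$, and $H_2(G;\Q)\ne0$. We shift dimensions as in \cite{Sa}
and \cite{Li}. Suppose that $n=\hd_\Q G$ is finite. Then $n\ge2$, and $H_n(G;M)\ne0$ for
some $\Q G$-module $M$. The constant functions give an exact sequence
$$0\to M\to\cB\otimes M\to M'\to0$$
of $\Q G$-modules. Since $H_{n+1}(G;M')=0$, the group $H_n(G;M)$ embeds in
$H_n(G;\cB\otimes M)$. This contradicts Lemma \ref{vanish}.

For the second assertion we use the following criterion (\cite{BDT}, \cite{ET}): if there
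is a $\Z$-split monomorphism of $\Z G$-modules $\Z\to\cB_0$, where $\cB_0$ is $\Z$-free
of projective dimension at most $d$, then $\Gcd_\Z G\le d$. By Lemma \ref{vanish},
$\cB$ has flat dimension at most one. As $\Z G$ is countable, the constants lie in a
countable pure submodule $\cB_0\subset\cB$, and this also has flat dimension at most
one. Countably presented flat modules have projective dimension at most one, so
$\cB_0$ has projective dimension at most two. It is $\Z$-free, being a countable group of
bounded integer valued functions, and evaluation at $1$ splits $\Z\to\cB_0$.
\qed

\vspace{3mm}
\noindent
{\it Proof of Cor \ref{fp}}.
By Higman's theorem the group $G$ of Corollary \ref{inf} embeds in a finitely presented
group $\Gamma$, and then $\hd_\Q\Gamma=\infty$. In Aanderaa's proof of that theorem,
given in \cite[Chapter 12]{Ro}, the group $\Gamma$ is built from $G$ and finitely
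generated free groups by finitely many free products and HNN extensions. Bell and
Dranishnikov \cite{BD04} show that the fundamental group of a finite graph of groups,
with finitely generated vertex groups of asymptotic dimension at most $n$, has
asymptotic dimension at most $n+1$. So $\asdim\Gamma<\infty$.
\qed

\vspace{3mm}
\noindent
{\it Proof of Cor \ref{bur}}.
Apply Corollary \ref{kt} to $Z=\C P^\infty$. Let $e\in H^2(G;\Z)$ be the pullback of a
generator, and let
$$1\to\langle c\rangle\to E\to G\to1$$
be the corresponding central extension. Then $\asdim E\le2$ and
$C(c)/\langle c\rangle=G$. The Gysin maps are cap products with $e$, so they are
isomorphisms between the groups $H_{2n}(G;\C)\cong\C$. The inverse limit is non-zero.

For a finitely generated example we use the embedding of Higman, Neumann and Neumann.
List the elements of $E$ as $e_1,e_2,\dots$, let $F_2$ be free on $a,b$, and put
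$u_i=a^{-i}ba^i$. The $u_i$ freely generate a subgroup of $E*F_2$, and so do the
$e_iu_i$. Let
$$\Gamma=\langle E*F_2,\ s\mid s\inv u_is=e_iu_i\ \ (i\ge1)\rangle .$$
This group is generated by $a,b,s$. The map $\Gamma\to F_2$ which kills $E$ and $s$ is
injective on the edge stabilizers of the Bass--Serre tree. So its kernel is a free
product of copies of $E$ and a free group, and it maps onto $E$ with free kernel.
Hence $\asdim\Gamma\le1+2+1$. The element $c$ fixes no edge, and so fixes a unique
vertex. Its centralizer therefore lies in $E*F_2$, and is equal to $E$.
\qed

\begin{thebibliography}{BDGW}

\bibitem[BDT]{BDT}
A.~Bahlekeh, F.~Dembegioti, O.~Talelli.
Gorenstein dimension and proper actions.
Bull. London Math. Soc. 41 (2009), 859--871.

\bibitem[BB]{BB}
A.~Balitskiy, A.~Berdnikov.
Local-to-global Urysohn width as a topological invariant.
J. Reine Angew. Math. 780 (2021), 265--274.

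\bibitem[BDH]{BDH}
G.~Baumslag, E.~Dyer, A.~Heller.
The topology of discrete groups.
J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem[BD04]{BD04}
G.~Bell, A.~Dranishnikov.
On asymptotic dimension of groups acting on trees.
Geom. Dedicata 103 (2004), 89--101.

\bibitem[BD08]{BD08}
G.~Bell, A.~Dranishnikov.
Asymptotic dimension.
Topology Appl. 155 (2008), 1265--1296.

\bibitem[BW]{BW}
J.~Block, S.~Weinberger.
Aperiodic tilings, positive scalar curvature, and amenability of spaces.
J. Amer. Math. Soc. 5 (1992), 907--918.

\bibitem[BDGW]{BDGW}
C.~B\"onicke, C.~Dell'Aiera, J.~Gabe, R.~Willett.
Dynamic asymptotic dimension and Matui's HK conjecture.
Proc. London Math. Soc. 126 (2023), 1182--1253.

\bibitem[D]{D}
A.~Dranishnikov.
Cohomological approach to asymptotic dimension.
Geom. Dedicata 141 (2009), 59--86.

\bibitem[DJ]{DJ}
A.~Dranishnikov, T.~Januszkiewicz.
Every Coxeter group acts amenably on a compact space.
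Topology Proc. 24 (1999), 135--141.

\bibitem[DS]{DS}
A.~Dranishnikov, J.~Smith.
Asymptotic dimension of discrete groups.
Fund. Math. 189 (2006), 27--34.

\bibitem[ET]{ET}
I.~Emmanouil, O.~Talelli.
Characteristic modules and Gorenstein (co-)homological dimension of groups.
J. Pure Appl. Algebra 229 (2025).

\bibitem[EM]{EM}
A.~Engel, M.~Marcinkowski.
Burghelea conjecture and asymptotic dimension of groups.
J. Topol. Anal. 12 (2020), 321--356. arXiv:1610.10076.

\bibitem[FW]{FW}
K.~Fujiwara, K.~Whyte.
A note on spaces of asymptotic dimension one.
Algebr. Geom. Topol. 7 (2007), 1063--1070.

\bibitem[Ge]{Ge}
T.~Gentimis.
Asymptotic dimension of finitely presented groups.
Proc. Amer. Math. Soc. 136 (2008), 4103--4110.

\bibitem[Gr]{Gr}
M.~Gromov.
Asymptotic invariants of infinite groups.
London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[GTY]{GTY}
E.~Guentner, R.~Tessera, G.~Yu.
Discrete groups with finite decomposition complexity.
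Groups Geom. Dyn. 7 (2013), 377--402.

\bibitem[HW]{HW}
F.~Haglund, D.~Wise.
Special cube complexes.
Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[JS]{JS}
T.~Januszkiewicz, J.~\'Swi\c{a}tkowski.
Filling invariants of systolic complexes and groups.
Geom. Topol. 11 (2007), 727--758.

\bibitem[KT]{KT}
D.~Kan, W.~Thurston.
Every connected space has the homology of a $K(\pi,1)$.
Topology 15 (1976), 253--258.

\bibitem[Li]{Li}
X.~Li.
Dynamic characterizations of quasi-isometry and applications to cohomology.
Algebr. Geom. Topol. 18 (2018), 3477--3535.

\bibitem[Mar]{Mar}
A.~Margolis.
Coarse homological invariants of metric spaces.
arXiv:2411.04745.

\bibitem[Mau]{Mau}
C.~R.~F.~Maunder.
A short proof of a theorem of Kan and Thurston.
Bull. London Math. Soc. 13 (1981), 325--327.

\bibitem[Ro]{Ro}
J.~Rotman.
An introduction to the theory of groups, 4th ed.
Springer, 1995.

\bibitem[Sa]{Sa}
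R.~Sauer.
Homological invariants and quasi-isometry.
Geom. Funct. Anal. 16 (2006), 476--515.

\bibitem[SJG]{SJG}
S.~St John-Green.
Cohomological finiteness properties of groups.
Thesis, 2014. arXiv:1410.4363.

\end{thebibliography}
\end{document}
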